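\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{definition}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prp}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{dfn}[thm]{Definition}
 \newtheorem{fct}[thm]{Fact}
 \newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\seteq}{\mathbin{:=}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\spz}{\widetilde{\varphi}^{(\zeta)}_\lambda}
\newcommand{\qtpr}[1]{\left\langle #1\right\rangle_{q,t}}

\title{Kernel function and orders of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin, Hoshino, Shibahara, Shiraishi and Yanagida proved that their kernel
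function $K_n(x,z;q,t)$ restricts to a Macdonald polynomial when $z$ is
specialized along a Young diagram.
We give a short proof of this theorem by counting zeros: among the terms of
the kernel function, those indexed by semi-standard tableaux vanish to the
lowest order.
No explicit coefficient and no representation of a quantum algebra is used.
The sum over tableaux, which was the input of the original proof,
is then obtained as a corollary.
\end{abstract}

\maketitle

\section{Kernel function and its specialization}

\subsection{The algebra $\calA$}
We begin with the objects of \cite{FHHSY,FHSSY} that enter the statement.
The base field is $\bbF\seteq\bbQ(q,t)$, with $q$ and $t$ independent
indeterminates. For $p\in\{q,t\}$ put
\begin{align*}
\omega(x,y)&\seteq\frac{(x-q^{-1}y)(x-ty)(x-qt^{-1}y)}{(x-y)^3},\\
\ep_n(z;p)&\seteq\prod_{1\le a<b\le n}
 \frac{(z_a-pz_b)(z_a-p^{-1}z_b)}{(z_a-z_b)^2}.
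\end{align*}

\begin{dfn}
The product of symmetric rational functions $f$ and $g$, in $k$ and $n-k$
variables respectively, is
\begin{align}\label{eq:star}
(f*g)(z_1,\ldots,z_n)\seteq\binom{n}{k}^{-1}
\sum_{\substack{I\sqcup J=\{1,\ldots,n\}\\|I|=k}}
f(z_I)\,g(z_J)\prod_{a\in I,\,b\in J}\omega(z_a,z_b).
\end{align}
It is associative, because both bracketings of a triple product give the same
sum over decompositions into three blocks.
We denote by $\calA$ the algebra generated by the $\ep_n(z;t)$.\footnote{In
\cite{FHHSY} the same algebra is defined by conditions on poles, limits and
wheels. That description is not needed here.}
\end{dfn}

\begin{prp}[{\cite[Theorem 1.5]{FHHSY}}]\label{prp:comm}
The elements $\ep_n(z;t)$ commute with each other.
\end{prp}

\begin{proof}
See \S\ref{subsec:comm}.
\end{proof}

Let $T$ be a map from the index set of the variables $z_a$ to the positive
integers. Its weight is $\wt T\seteq(|T^{-1}(1)|,|T^{-1}(2)|,\ldots)$.
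We attach to $T$ the function
\begin{align}\label{eq:gamma}
\gamma_T(z;p)\seteq
\prod_{\substack{\{a,b\},\ a\ne b\\T(a)=T(b)}}\ep_2(z_a,z_b;p)
\prod_{\substack{(a,b)\\T(a)<T(b)}}\omega(z_a,z_b),
\end{align}
which has one factor for each pair of variables.
For a sequence $\nu$ of non-negative integers with sum $n$,
iteration of \eqref{eq:star} gives
\begin{align}\label{eq:Gamma}
\Gamma_\nu(z;p)\seteq
\frac{n!}{\nu_1!\,\nu_2!\cdots}\,\ep_{\nu_1}(z;p)*\ep_{\nu_2}(z;p)*\cdots
=\sum_{\wt T=\nu}\gamma_T(z;p).
\end{align}

\subsection{Symmetric functions}
Our notation is that of \cite{M}. Thus $\le$ is the dominance order, which is
reversed by conjugation $\lambda\mapsto\lambda'$, and $\Lambda_\bbF$ is the
ring of symmetric functions over $\bbF$. The functions $e_n$ and $g_n$ are
given by
\begin{align*}
E(y)=\sum_{n\ge0}e_ny^n=\prod_i(1+x_iy),\qquad
G(y)=\sum_{n\ge0}g_ny^n=\prod_i\prod_{k\ge0}\frac{1-tq^kx_iy}{1-q^kx_iy}.
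\end{align*}

\begin{fct}[{\cite[I.2, VI.2, VI.4]{M}}]\label{fct:M}
The $g_n$ $(n\ge1)$ generate $\Lambda_\bbF$ freely, and the basis $\{g_\nu\}$
is dual to the monomial basis $\{m_\nu\}$ for Macdonald's scalar product.
Both $\{e_{\mu'}\}$ and the Macdonald basis $\{P_\mu\}$ have the form
$m_\mu+(\text{a combination of the }m_\nu\text{ with }\nu<\mu)$.
The $P_\mu$ are orthogonal, with dual basis $Q_\mu=b_\mu P_\mu$, where
$b_\mu\ne0$.
\end{fct}

It follows that there are expansions
\begin{align}\label{eq:tri}
P_\mu=\sum_{\nu\ge\mu'}c^{e}_{\mu\nu}\,e_\nu
=\sum_{\nu\ge\mu}c^{g}_{\mu\nu}\,g_\nu,
\qquad c^{g}_{\mu\mu}=b_\mu^{-1}\ne0.
\end{align}
The first comes from inverting a unitriangular matrix. For the second, note
that $c^g_{\mu\nu}=\qtpr{P_\mu,m_\nu}$ and that $m_\nu-P_\nu$ is a combination
of the $P_\rho$ with $\rho<\nu$.

\subsection{The elements $F_\mu$ and the kernel function}
Set
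\begin{align*}
E_n\seteq\frac{\ep_n(z;q)}{(t-1)^n\,n!},\qquad
G_n\seteq\frac{\ep_n(z;t)}{(q-1)^n\,n!}.
\end{align*}
By Proposition \ref{prp:comm} there is an algebra homomorphism
$\iota:\Lambda_\bbF\to\calA$ with $\iota(g_n)=G_n$.

\begin{prp}[{cf.\ \cite[Proposition 3.11]{FHHSY}}]\label{prp:iota}
We have $\iota(e_n)=E_n$ for all $n$.
\end{prp}

\begin{proof}
See \S\ref{subsec:iota}.
\end{proof}

\begin{dfn}
For $\mu\vdash n$ let $F_\mu\seteq\iota(P_\mu)$. The kernel function is
\begin{align*}
K_n(x,z;q,t)\seteq\sum_{\mu\vdash n}Q_\mu(x)F_\mu(z).
\end{align*}
\end{dfn}

Applying $\iota$ to \eqref{eq:tri}, we get
\begin{align}
\label{eq:Fq}
F_\mu&=\frac{1}{(t-1)^n\,n!}\sum_{\nu\ge\mu'}c^e_{\mu\nu}\,\Gamma_\nu(z;q)\\
\label{eq:Ft}
&=\frac{1}{(q-1)^n\,n!}\sum_{\nu\ge\mu}c^g_{\mu\nu}\,\Gamma_\nu(z;t).
\end{align}

\begin{rmk}
In \cite[\S1.3]{FHSSY}, $F_\mu$ is \emph{defined} as the common value of
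\eqref{eq:Fq} and \eqref{eq:Ft}, the equality being quoted from \cite{FHHSY}.
Propositions \ref{prp:comm} and \ref{prp:iota} are therefore part of the
setting of the theorem. We reprove them only to keep the paper self-contained.
A reader who accepts the definition needs only \S\ref{subsec:main} and
\S\ref{subsec:ord}.
\end{rmk}

\subsection{The specialization theorem}\label{subsec:main}
Fix $\lambda\vdash n$, and index the $n$ variables by the boxes $(i,j)$ of
$\lambda$, where $i$ is the row and $j$ the column. The maps $T$ then become
fillings of the diagram. Following \cite{FHSSY}, let $\spz$ be the substitution
\begin{align*}
z_{(i,j)}=\zeta^{i-1}q^{1-j}y.
\end{align*}
Our functions are homogeneous of degree zero, so $y$ drops out and the result
lies in $\bbF(\zeta)$. The main theorem of \cite{FHSSY} is the following.

\begin{thm}[{\cite[Theorem 1.15]{FHSSY}}]\label{thm:main}
Let $\lambda,\mu\vdash n$. The function $\spz(F_\mu/F_\lambda)$ is well
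defined, has no pole at $\zeta=t$, and takes the value $\delta_{\lambda,\mu}$
there. Equivalently,
\begin{align}\label{eq:main}
\lim_{\zeta\to t}\spz\frac{K_n(x,z;q,t)}{F_\lambda(z)}=Q_\lambda(x).
\end{align}
\end{thm}

Write $\ord f$ for the order of vanishing of $\spz f$ at $\zeta=t$, with
$\ord f=\infty$ if $\spz f=0$. Put
\begin{align*}
d\seteq\sum_{i=2}^{\ell(\lambda)}(\lambda_i-1),
\end{align*}
the number of $2\times2$ squares in $\lambda$.
The theorem will follow from the next proposition.

\begin{prp}\label{prp:ord}
Let $T$ be a filling of $\lambda$ by positive integers.

(1) We have $\spz\gamma_T(z;q)=0$ unless the rows of $T$ are strictly
increasing.

(2) We have $\ord\gamma_T(z;t)=d$ if $T$ is semi-standard, and
$\ord\gamma_T(z;t)>d$ otherwise.
\end{prp}

\begin{proof}
See \S\ref{subsec:ord}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the rows of $T$ are strictly increasing, its entries $\le k$ lie in the
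first $k$ columns, so $\wt T\le\lambda'$. If $T$ is semi-standard, its entries
$\le k$ lie in the first $k$ rows, so $\wt T\le\lambda$, with equality only for
the tableau $D_\lambda(i,j)\seteq i$. Hence \eqref{eq:Gamma} and
Proposition \ref{prp:ord} give
\begin{align*}
\spz\Gamma_\nu(z;q)=0\ \ (\nu\not\le\lambda'),\qquad
\ord\Gamma_\nu(z;t)>d\ \ (\nu\not\le\lambda),\qquad
\ord\Gamma_\lambda(z;t)=d.
\end{align*}
There are three cases.
\begin{itemize}
\item If $\mu\not\ge\lambda$, then no $\nu\ge\mu'$ satisfies $\nu\le\lambda'$.
So $\spz F_\mu=0$ by \eqref{eq:Fq}.
\item If $\mu>\lambda$, then no $\nu\ge\mu$ satisfies $\nu\le\lambda$.
So $\ord F_\mu>d$ by \eqref{eq:Ft}.
\item If $\mu=\lambda$, then the term $\nu=\lambda$ of \eqref{eq:Ft} has order
$d$ and all other terms have larger order. So $\ord F_\lambda=d$.
\end{itemize}
Thus $\spz F_\lambda\ne0$, and $\spz(F_\mu/F_\lambda)$ vanishes at $\zeta=t$
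for every $\mu\ne\lambda$.
\end{proof}

\begin{rmk}
The proof in \cite[\S1.6, \S3.1]{FHSSY} evaluates the limit of each
$\gamma_T/F_\lambda$ as a product of $q$-shifted factorials, and matches it
with Macdonald's explicit formulas for $b_\lambda$ and for the tableau
coefficients. A second known route goes through the Fock representation of the
shuffle algebra, whose matrix elements are values at the weights of boxes.
Feigin and Tsymbaliuk \cite{FT} constructed this representation and identified
the action of one family $\ep_n$ with the explicit Pieri rule; see also
\cite[\S3]{N}. Garbali and Gunna \cite{GG} use it to treat skew diagrams.

Playing two triangularities against each other is not a new idea.
It is Haiman's characterization of $P_\mu$ \cite[Proposition 2.6]{H}, and it
underlies \cite[Theorem 1.19]{FHHSY}. The closest argument to ours is that of
Wen \cite{W}, who derives both triangularities from zeros of shuffle elements
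acting on the Fock module of quantum toroidal $\mathfrak{sl}_\ell$, $\ell\ge3$.
Part (1) of Proposition \ref{prp:ord} is the argument of
\cite[Proposition 2.19]{FHHSY}, and the vanishing of $\spz\gamma_T(z;t)$ when
a row has a descent is noted in \cite{FHSSY}.
Such vanishing statements do not suffice by themselves, since for $d>0$ every
$\spz F_\mu$ vanishes at $\zeta=t$. What we add is the direct count in part
(2). It takes the place of both the representation and the explicit
coefficients.
\end{rmk}

\subsection{The tableau sum formula}
This subsection is not needed for Theorem \ref{thm:main}. It shows that the
termwise limits computed in \cite[Proposition 1.16]{FHSSY} also follow, for
semi-standard $T$, without calculation; for all other $T$ they are zero by
Proposition \ref{prp:ord}. We abbreviate $\gamma_T(z;t)$ to $\gamma_T$.

Recall from \cite[VI.7]{M} that the branching coefficients
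$\psi_{\lambda/\mu}$ are determined by
\begin{align}\label{eq:branch}
P_\lambda(x_1,\ldots,x_m)=\sum_\mu
\psi_{\lambda/\mu}\,P_\mu(x_1,\ldots,x_{m-1})\,x_m^{|\lambda|-|\mu|}
\end{align}
for any one $m>n$, the $P_\mu$ on the right being then linearly independent.
For a semi-standard tableau $T$, let $\lambda^{(k)}$ be the shape formed by its
entries $\le k$, and put
$\psi_T\seteq\prod_k\psi_{\lambda^{(k)}/\lambda^{(k-1)}}$.

\begin{cor}
For semi-standard $T$ of shape $\lambda$ put
$w_T\seteq\lim_{\zeta\to t}\spz(\gamma_T/\gamma_{D_\lambda})$. Then
\begin{align*}
\lim_{\zeta\to t}\spz\frac{\gamma_{D_\lambda}}{(q-1)^n\,n!\,F_\lambda}
=b_\lambda,\qquad
P_\lambda(x)=\sum_{T\text{ semi-standard}}w_T\,x^{\wt T},\qquad
w_T=\psi_T.
\end{align*}
\end{cor}

\begin{proof}
The only term of order $d$ in $(q-1)^nn!\,F_\lambda$ is
$c^g_{\lambda\lambda}\gamma_{D_\lambda}$, which gives the first formula.
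By duality of bases,
$\sum_\mu Q_\mu\otimes P_\mu=\sum_\nu m_\nu\otimes g_\nu$.
Apply $\iota$ to the second factor. Since $\Gamma_\nu(z;t)$ does not depend on
the order of the entries of $\nu$, we obtain
\begin{align*}
(q-1)^nn!\,K_n(x,z;q,t)=\sum_{T}x^{\wt T}\gamma_T,
\end{align*}
summed over all fillings. Divide by $\gamma_{D_\lambda}$ and let $\zeta\to t$.
The first formula, \eqref{eq:main} and Proposition \ref{prp:ord} (2) give the
second formula.

Now let $T$ have entries $\le m$, and let $S$, of shape $\mu$, consist of its
entries $<m$. By \eqref{eq:gamma}, the quotient $\gamma_T/\gamma_S$ depends
only on $\lambda$ and $\mu$. Hence so does $w_{\lambda/\mu}\seteq w_T/w_S$.
The second formula shows that the $w_{\lambda/\mu}$ satisfy \eqref{eq:branch}.
So $w_{\lambda/\mu}=\psi_{\lambda/\mu}$, and $w_T=\psi_T$ by induction on $m$.
\end{proof}

\section{Proofs of the propositions}

\subsection{Proof of Proposition \ref{prp:ord}}\label{subsec:ord}
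At $\zeta=t$ the values $t^{i-1}q^{1-j}y$ are pairwise distinct, so no
denominator in \eqref{eq:gamma} vanishes. As $q$ and $t$ are independent, a
numerator can vanish only for the three kinds of neighbouring boxes in the
table below. The table lists exactly when it does.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
boxes $a,\ b$ & $z_b/z_a$ & zero in $\gamma_T(z;q)$ & zero in $\gamma_T(z;t)$
\\ \hline
$(i,j),\ (i,j+1)$   & $q^{-1}$      & $T(b)\le T(a)$ & $T(b)<T(a)$\\
$(i,j),\ (i+1,j)$   & $\zeta$       & $T(b)<T(a)$    & $T(b)\le T(a)$\\
$(i,j),\ (i+1,j+1)$ & $q^{-1}\zeta$ & $T(a)<T(b)$    & $T(a)<T(b)$
\end{tabular}
\end{center}
A horizontal zero (first line) makes the specialization vanish identically.
A vertical or diagonal zero (second or third line) is a simple zero at
$\zeta=t$. The first line proves (1).

For (2), the first line allows us to assume that the rows of $T$ are weakly
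increasing. Fix $i<\ell(\lambda)$, put $r\seteq\lambda_{i+1}$, and count the
zeros between rows $i$ and $i+1$. The vertical zeros are indexed by
\begin{align*}
B\seteq\{\,j\le r\mid T(i+1,j)\le T(i,j)\,\}.
\end{align*}
There are $r-1$ diagonal pairs $(i,j),(i+1,j+1)$. Such a pair gives a zero
unless both $j$ and $j+1$ belong to $B$, because
\begin{align*}
T(i,j)&<T(i+1,j)\le T(i+1,j+1)&&\text{if }j\notin B,\\
T(i,j)&\le T(i,j+1)<T(i+1,j+1)&&\text{if }j+1\notin B.
\end{align*}
If $B$ is empty, we therefore have exactly $r-1$ zeros. Otherwise $B$ contains
at most $|B|-1$ pairs $\{j,j+1\}$, and the number of zeros is at least
\begin{align*}
|B|+(r-1)-(|B|-1)=r.
\end{align*}
Summing over $i$, we find $\ord\gamma_T(z;t)\ge d$, with equality exactly when
every $B$ is empty, that is, when $T$ is semi-standard. \qed

\subsection{Proof of Proposition \ref{prp:comm}}\label{subsec:comm}
This is the trigonometric case of an identity of Ruijsenaars \cite{R}, and we
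give the usual residue argument. Put
\begin{align*}
\kappa(x,y)&\seteq\frac{\omega(x,y)}{\ep_2(x,y;t)}
=\frac{(x-q^{-1}y)(x-qt^{-1}y)}{(x-y)(x-t^{-1}y)},\\
R_n(u,v)&\seteq\sum_{I\sqcup J=\{1,\ldots,n\}}u^{|I|}v^{|J|}
\prod_{a\in I,\,b\in J}\kappa(z_a,z_b).
\end{align*}
The coefficient of $u^kv^{n-k}$ in $R_n$ is
$\Gamma_{(k,n-k)}(z;t)/\ep_n(z;t)$. So we must show that
$S_n\seteq R_n(u,v)-R_n(v,u)$ is zero. We use induction, starting from
$S_0=S_1=0$.

The poles of $S_n$ are at most simple, and lie on $z_b=z_a$ or $z_b=tz_a$.
The former are absent because $S_n$ is symmetric in $z$. On $z_b=tz_a$, only
the terms with $a\in I$ and $b\in J$ are singular. In such a term, any other
index $c$ is coupled to $a,b$ by $\kappa(z_c,tz_a)$ if $c\in I$, and by
$\kappa(z_a,z_c)$ if $c\in J$. These two factors are equal. Hence the residue
of $R_n$ is $uvR_{n-2}(u,v)$, in the remaining variables, times a factor free
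of $u,v$. The residue of $S_n$ is thus a multiple of $S_{n-2}=0$.

So $S_n$ has no pole as a function of $z_1$. As $z_1\to\infty$, both
$\kappa(z_1,z_b)$ and $\kappa(z_b,z_1)$ tend to $1$, and $S_n$ tends to
$(u+v)S_{n-1}=0$. Therefore $S_n=0$. \qed

\subsection{Proof of Proposition \ref{prp:iota}}\label{subsec:iota}
The product formulas for $E(y)$ and $G(y)$ give $E(-y)G(y)=E(-ty)G(qy)$, that
is,
\begin{align*}
\sum_{k=0}^n(-1)^k(1-t^kq^{n-k})\,e_k\,g_{n-k}=0.
\end{align*}
As $1-t^n\neq0$ for $n\ge1$, these relations determine the $\iota(e_n)$
recursively. It is therefore enough to check them with $E_k*G_{n-k}$ in place
of $e_kg_{n-k}$. By \eqref{eq:star}, this amounts to $W_0=W_1$, where
\begin{align*}
W_s\seteq\sum_{I\sqcup J=\{1,\ldots,n\}}
&\big(t^s(1-q)\big)^{|I|}\big(q^s(t-1)\big)^{|J|}\\
&\times\ep_{|I|}(z_I;q)\,\ep_{|J|}(z_J;t)
\prod_{a\in I,\,b\in J}\omega(z_a,z_b).
\end{align*}

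We write $W_s$ as a determinant, much as is done for the Macdonald operators
in \cite[VI.3]{M}. Let
\begin{align*}
h(w)&\seteq\prod_{a=1}^n(w-z_a)=\sum_{k=0}^nh_kw^k,\\
f_k(w)&\seteq(qw)^kh(tw)-(tw)^kh(qw),\qquad
\Delta_s\seteq\det\big(f_{s+k-1}(z_a)\big)_{a,k=1}^n.
\end{align*}
Then $\sum_kh_kf_k(w)=h(qw)h(tw)-h(tw)h(qw)=0$, and $h_n=1$. Using this
relation to eliminate the column $f_n$ of $\Delta_1$, we get
\begin{align}\label{eq:shift}
\Delta_1=(-1)^nh_0\,\Delta_0=z_1\cdots z_n\,\Delta_0.
\end{align}

Next expand $\Delta_s$ by linearity in the rows, and let $I$ be the set of rows
in which the second term of $f_k$ is chosen. With $w_a\seteq tz_a$ for
$a\in I$ and $w_a\seteq qz_a$ for $a\in J$, Vandermonde's formula gives
\begin{align*}
\Delta_s=\sum_{I\sqcup J}(w_1\cdots w_n)^s
\prod_{a\in I}\big(-h(qz_a)\big)\prod_{a\in J}h(tz_a)\prod_{a<b}(w_b-w_a).
\end{align*}
Substitute $h(pz_a)=(p-1)z_a\prod_{b\ne a}(pz_a-z_b)$ and divide by
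$\prod_{a<b}(z_b-z_a)$. A pair of variables $x=z_a$, $y=z_b$ then contributes
\begin{align*}
t(qx-y)(qy-x)&=-qt(x-y)^2\,\ep_2(x,y;q)&&(a,b\in I),\\
q(tx-y)(ty-x)&=-qt(x-y)^2\,\ep_2(x,y;t)&&(a,b\in J),\\
(qx-y)(ty-x)\frac{tx-qy}{x-y}&=-qt(x-y)^2\,\omega(x,y)&&(a\in I,\ b\in J).
\end{align*}
Hence
\begin{align*}
\Delta_s=(z_1\cdots z_n)^{s+1}\,W_s\prod_{a<b}\big(-qt(z_b-z_a)^3\big),
\end{align*}
and \eqref{eq:shift} says that $W_1=W_0$. \qed

\end{document}
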